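\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The glassy phase of the complex branching Brownian motion\\ energy model by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Hartung and Klimovsky for the partition function of complex branching Brownian motion (BBM) in the glassy phase, for every correlation between the real and imaginary parts of the energy. One linear recursion in time shows that the rescaled partition function is tight as a random analytic function. It is then enough to find the limit where the sum converges absolutely. We use the convergence of the maximum and of the extremal process of BBM, but no barrier estimate and no description of the genealogy of extremal particles. At maximal correlation the limit is a series over the extremal process. We show that this series diverges in part of the phase, where it has to be read as its analytic continuation.
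\end{abstract}

\section{Introduction}

Yang and Lee \cite{YL} proposed to locate phase transitions by following the partition function into the complex plane. Among disordered systems, the basic test case is the \emph{Random Energy Model} (REM). Derrida \cite{D} predicted that it has three phases at complex temperature. Kabluchko and Klimovsky \cite{KK} proved this and described the fluctuations and the zeros of the partition function.

The same three phases occur for \emph{logarithmically correlated} energies. See Derrida, Evans and Speer \cite{DES} for polymers on trees, Lacoin, Rhodes and Vargas \cite{LRV} for Gaussian multiplicative chaos, and Hartung and Klimovsky \cite{HK18} for BBM.

In the \emph{glassy phase} $B_2$, the highest energies dictate the size of the partition function. For BBM, its limit was found by Madaule, Rhodes and Vargas \cite{MRV} when the real and imaginary parts of the energy are independent, and by Hartung and Klimovsky \cite{HK15} for general correlation. To our knowledge these remain the only proofs; a recent overview is \cite[Section~1.3]{CP}. Both cut the sum at a fixed depth below the maximum and estimate the remainder by a second moment computation that keeps track of ancestral paths.

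This article gives a proof in which the remainder is never estimated in the regime of cancellations. We show only that the partition function is \emph{tight} there, as an analytic function. The identity theorem then carries the limit over from the half-plane of absolute convergence.

\subsection{Branching Brownian motion}

A particle starts at the origin and moves as a standard Brownian motion. At rate one it is replaced by $k\ge1$ particles with probability $p_k$, and these continue independently by the same rules. As in \cite{HK15}, we assume $\sum_k kp_k=2$ and $K:=\sum_k k(k-1)p_k<\infty$. Let $N_t$ be the set of particles alive at time $t$, and let $x_u(t)$ be the position of $u\in N_t$. The population size $n(t):=|N_t|$ satisfies $\E[n(t)]=e^t$ and $\E[n(t)^2]\le(K+1)e^{2t}$. For $t\ge1$, put
\[
m(t):=\sqrt2\,t-\frac{3}{2\sqrt2}\log t,\qquad
M_t:=\max_{u\in N_t}x_u(t)-m(t),\qquad
\EE_t:=\sum_{u\in N_t}\delta_{x_u(t)-m(t)}.
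\]
We use the following classical results.
\begin{itemize}
\item[(E1)] (Bramson \cite{Br}; Lalley and Sellke \cite{LS}.) As $t\to\infty$, $M_t$ converges in law to a finite random variable. The derivative martingale $\sum_u(\sqrt2t-x_u(t))e^{\sqrt2(x_u(t)-\sqrt2t)}$ converges a.s.\ to a limit $Z\in(0,\infty)$.
\item[(E2)] (Arguin, Bovier and Kistler \cite[Theorem~2.1]{ABK}; see also A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS}.) For the vague topology on $\R$, $\EE_t$ converges in law to
\[
\EE=\sum_{k,l}\delta_{\eta_k+\Delta^{(k)}_l}.
\]
Given $Z$, the $\eta_k$ form a Poisson process of intensity $C_*Ze^{-\sqrt2y}dy$, where $C_*>0$ is a constant. The clusters $\Delta^{(k)}$ are i.i.d.\ point processes with largest atom $0$, independent of $Z$ and $(\eta_k)$.
\end{itemize}
Sums and products over $\xi\in\EE_t$ or $\xi\in\EE$ run over the atoms, with multiplicity.

\subsection{The energy model with arbitrary correlations}

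Let $(z_u(t))$ be a second BBM on the same tree, independent of $(x_u(t))$ given the tree. Write $\FF_t$ for the history of the tree and of both motions up to time $t$. For $\rho\in[-1,1]$, set $y_u:=\rho x_u+\sqrt{1-\rho^2}\,z_u$. The partition function at inverse temperature $\beta=\sigma+i\tau$ is
\[
\widetilde\XX_{\beta,\rho}(t):=\sum_{u\in N_t}e^{\sigma x_u(t)+i\tau y_u(t)}.
\]

\subsection{Main results}

The glassy phase is $B_2:=\{2\sigma^2>1,\ |\sigma|+|\tau|>\sqrt2\}$. The law of $\widetilde\XX_{\beta,\rho}(t)$ is unchanged under $(\beta,\rho)\mapsto(-\beta,\rho)$ and under $(\beta,\rho)\mapsto(\bar\beta,-\rho)$. So it suffices to consider $B_2^+:=B_2\cap\{\sigma>0\}$, and the case $\rho=-1$ reduces to $\rho=1$.

\begin{theorem}[Fluctuations for $|\rho|=1$]\label{thm1}
Almost surely, the series
\begin{equation}\label{zeta}
\zeta(\beta):=\sum_{k,l}e^{\beta(\eta_k+\Delta_l^{(k)})}
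\end{equation}
converges absolutely for $\sigma>\sqrt2$, and its sum extends analytically to $B_2^+$. As $t\to\infty$, the function $\beta\mapsto e^{-\beta m(t)}\widetilde\XX_{\beta,1}(t)$ converges in law to $\zeta$, for the topology of locally uniform convergence on $B_2^+$. For each $\beta\in B_2^+$, $\zeta(\beta)\ne0$ a.s.
\end{theorem}

\begin{theorem}[Fluctuations for $|\rho|<1$]\label{thm2}
Let $|\rho|<1$ and $\beta\in B_2^+$ with $\tau\neq0$. As $t\to\infty$, $e^{-\sigma m(t)}\widetilde\XX_{\beta,\rho}(t)$ converges in law to a random variable $\XX_{\beta,\rho}$ which, given $Z$, is complex isotropic $\sqrt2/\sigma$-stable. More precisely, for some constant $c\in(0,\infty)$,
\begin{equation}\label{stable}
\E\big[e^{i\Re(\bar w\XX_{\beta,\rho})}\,\big|\,Z\big]=\exp\big(-cZ|w|^{\sqrt2/\sigma}\big),\qquad w\in\C.
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems~1.1 and~1.2 of \cite{HK15}, together with the case $\rho=0$ of \cite{MRV}. The convergence in Theorem~\ref{thm1} is stronger than in \cite{HK15}, where $\beta$ is fixed. Two points of the original wording need correction.

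First, for $\tau=0$ the partition function is positive and does not depend on $\rho$. Its limit is given by Theorem~\ref{thm1} and is not isotropic.

Second, in \cite{HK15} the series \eqref{zeta} is the limit of its truncations at level $-A$. For $\sigma>\sqrt2$ this agrees with our definition. For $\sigma\le\sqrt2$ that limit does not exist, and the truncation estimate \cite[Proposition~2.1]{HK15} fails at $\rho=1$. Appendix~\ref{app} proves this, and shows that a smooth cutoff does sum the series to $\zeta(\beta)$ on all of $B_2^+$.
\end{remark}

\begin{remark}
The proof in \cite{HK15} uses the upper envelope for ancestral paths from \cite{ABKG}, Brownian bridge estimates, and a two-particle integral split into three regimes. For $|\rho|<1$ it also takes from \cite{MRV} the convergence of the extremal process marked by the phases. We use none of these.

Several of our ingredients have precedents. An analytically continued series appears as the glassy limit of the REM in \cite[Corollary~2.7 and Theorem~2.8]{KK}. Bounding martingale increments by conditional moments, and passing to locally uniform bounds by analyticity, goes back to Biggins \cite{Bi}. Iksanov, Kolesko and Meiners \cite{IKM} express fluctuations of complex martingales through the extremal process, in the region where these martingales converge. Tightness at real temperatures is known, see \cite{Ma,MRV}; our derivation of it from the maximum alone is in the spirit of Dekking and Host \cite{DH}. The Fourier expansion in Lemma~\ref{phases} and the Poisson computation that follows it adapt steps of \cite[Section~3.1]{MRV}.
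\end{remark}

\noindent\textbf{Organization of the rest of the paper.} Section~\ref{sec2} states the tightness result, Proposition~\ref{tight}, and derives both theorems from it. Section~\ref{sec3} proves the proposition. Appendix~\ref{app} discusses the series \eqref{zeta} and is not used in the proofs.

\section{Convergence of the partition function}\label{sec2}

Fix $\kappa\in\R$. For $\lambda\in\C$ and $\gamma>0$, define
\[
W_t(\lambda):=\sum_{u\in N_t}e^{\lambda x_u(t)+i\kappa z_u(t)},\qquad
F_t(\lambda):=e^{-\lambda m(t)}W_t(\lambda),\qquad
S_t(\gamma):=\sum_{\xi\in\EE_t}e^{\gamma\xi},
\]
and
\[
\Pi:=\{\Re\lambda>\sqrt2\},\qquad
D:=\Big\{\Re\lambda>\tfrac1{\sqrt2},\ \ \Re\lambda+\sqrt{(\Im\lambda)^2+\kappa^2}>\sqrt2\Big\}.
\]
The set $D$ is open, contains $\Pi$ and is stable under translations to the right. Hence it is connected. With the choice
\begin{equation}\label{param}
\lambda=\sigma+i\rho\tau,\qquad \kappa=\sqrt{1-\rho^2}\,\tau,
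\end{equation}
we have $\widetilde\XX_{\beta,\rho}(t)=W_t(\lambda)$, and $\beta\in B_2^+$ if and only if $\lambda\in D$. Let $H(D)$ be the Polish space of analytic functions on $D$, with locally uniform convergence.

\begin{proposition}\label{tight}
\textup{(a)} For every $\gamma>\sqrt2$, $\sup_{t\ge1}\E\big[S_t(\gamma)^{1/(2\gamma)}\big]<\infty$.

\textup{(b)} The family $(F_t)_{t\ge1}$ is tight in $H(D)$.
\end{proposition}

The proof is given in Section~\ref{sec3}. To pass from $\Pi$ to $D$, we use the identity theorem in the following form. Let $\Lambda$ be the set of functionals $\ell(f)=\sum_jw_jf(\lambda_j)$, where the sum is finite, $w_j\in\C$ and $\lambda_j\in\Pi$.

\begin{lemma}\label{eval}
For each $\lambda\in D$ there are $\ell_n\in\Lambda$ such that $\ell_n(f)\to f(\lambda)$ for all $f\in H(D)$.
\end{lemma}

\begin{proof}
Take a bounded connected open set $\Omega$ that contains $\lambda$, meets $\Pi$ and has its closure in $D$. Point evaluations are continuous on the Hilbert space of square-integrable analytic functions on $\Omega$. The evaluations at points of $\Omega\cap\Pi$ span a dense subspace of the dual, because a function annihilated by all of them is zero. Approximate the evaluation at $\lambda$ from this subspace.
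\end{proof}

\begin{lemma}\label{sub}
Every sequence of times tending to infinity has a subsequence along which the pairs $(\EE_t,F_t)$ can be coupled so that they converge a.s.\ to a pair $(\EE,F)$, and the following hold.
\begin{itemize}
\item[\textup{(i)}] A.s., for all $\lambda\in\Pi$, $\sum_{\xi\in\EE_t}e^{\lambda\xi}\to\sum_{\xi\in\EE}e^{\lambda\xi}$, and the last series converges absolutely.
\item[\textup{(ii)}] Let $g:\R\to[-1,1]$ be continuous, with $1-g(x)$ bounded by a finite sum of terms $Ce^{\gamma x}$, $\gamma>\sqrt2$. If $\delta_t\to0$, then $\prod_{\xi\in\EE_t}g(\xi+\delta_t)\to\prod_{\xi\in\EE}g(\xi)$ a.s.
\item[\textup{(iii)}] $\P\{F(\lambda)=0\}=0$ for each $\lambda\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
By (E2), Proposition~\ref{tight} and the theorems of Prokhorov and Skorokhod, we can arrange a.s.\ convergence of $\EE_t$, of $F_t$, and of $S_t(\gamma)$ for all rational $\gamma>\sqrt2$. Given $\gamma>\sqrt2$, take rationals $\sqrt2<\gamma_1<\gamma<\gamma_2$. Then
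\[
\sum_{\xi\in\EE_t,\ |\xi|>A}e^{\gamma\xi}\le e^{-(\gamma-\gamma_1)A}S_t(\gamma_1)+e^{-(\gamma_2-\gamma)A}S_t(\gamma_2).
\]
This tends to $0$ as $A\to\infty$, uniformly along the subsequence. By Fatou's lemma the same holds for $\EE$. The atoms in $[-A,A]$ converge whenever $\pm A$ are not atoms of $\EE$, so (i) follows. So does (ii), since omitting factors changes the product by at most the sum of the corresponding values of $1-g$.

For (iii), let $v$ be the highest particle at time $t$. Its descendants contribute to $F_{t+1}(\lambda)$ an independent copy of $W_1(\lambda)$, times an $\FF_t$-measurable factor of modulus at least $e^{(M_t-\sqrt2)\Re\lambda}$. Conditioning on everything but this copy gives
\[
\P\{|F_{t+1}(\lambda)|<\varepsilon\}\le\P\{M_t<-A\}+\sup_{w\in\C}\P\big\{|W_1(\lambda)-w|<\varepsilon e^{(A+\sqrt2)\Re\lambda}\big\}.
\]
The law of $W_1(\lambda)$ has no atoms, as one sees by conditioning on all but the $x$-increment along the last edge of one particle. Thus the supremum vanishes as $\varepsilon\to0$. Let $t\to\infty$, $\varepsilon\to0$ and $A\to\infty$ in this order, and use (E1).
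\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\kappa=0$, so that $D=B_2^+$ and $F_t(\beta)=\sum_{\xi\in\EE_t}e^{\beta\xi}$. Let $(\EE,F)$ be a limit as in Lemma~\ref{sub}. By (i), the series \eqref{zeta} converges absolutely on $\Pi$ and equals $F$ there. So $F$ is its analytic continuation to $D$. By Lemma~\ref{eval}, $F$ is a measurable function of $\EE$ that does not depend on the subsequence. Hence $F_t$ converges in law to $\zeta$. The last assertion is (iii).
\end{proof}

For Theorem~\ref{thm2} we first find the limit on $\Pi$. Put $L(s):=\E[e^{-sZ}]$ and $L(\infty):=0$. Since $Z>0$ a.s., $L$ is continuous on $[0,\infty]$. For $b,\theta\in\R$, let $(T_{b,\theta}f)(\lambda):=e^{b\lambda+i\theta}f(\lambda)$.

\begin{lemma}\label{phases}
Let $\kappa\ne0$ and $\ell\in\Lambda$. There is $c(\ell)\in[0,\infty]$ such that, for all $b,\theta\in\R$,
\[
\lim_{t\to\infty}\E\big[e^{i\Re\ell(T_{b,\theta}F_t)}\big]=L\big(c(\ell)e^{\sqrt2b}\big).
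\]
\end{lemma}

\begin{proof}
With $h(x):=\sum_jw_je^{\lambda_jx}$, we have
\[
Y_t:=\ell(T_{b,\theta}F_t)=\sum_{u\in N_t}h_ue^{i\kappa z_u(t)},\qquad h_u:=e^{i\theta}h\big(x_u(t)-m(t)+b\big).
\]
Fix $r>0$ and attach to the particles $v\in N_{t-r}$ independent variables $U_v$, uniform on the unit circle. Let $Y^r_t$ be obtained from $Y_t$ by multiplying each term by the $U_v$ of its ancestor.

\emph{Step 1: the extra phases hardly change the law.} Condition on the tree and on $x$. Expanding the exponential gives
\[
e^{i\Re Y_t}=\sum_{\nu\in\mathbb Z^{N_t}}c_\nu\,e^{i\kappa\sum_u\nu_uz_u(t)},\qquad \sum_\nu|c_\nu|\le e^{\sum_u|h_u|}.
\]
For $v\in N_s$, let $\nu_v$ be the sum of $\nu_u$ over the descendants $u\in N_t$ of $v$. Passing to $Y_t^r$ multiplies the term $\nu$ by $\prod_{v\in N_{t-r}}U_v^{\nu_v}$. If all these $\nu_v$ vanish, the term is unchanged. Otherwise the new term has mean zero. In that case, at every time $s\in[t-r,t]$ some $v\in N_s$ has $\nu_v\ne0$, so the Gaussian variable $\sum_u\nu_uz_u(t)$ has variance
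\[
\int_0^t\sum_{v\in N_s}\nu_v^2\,ds\ge r.
\]
The mean of the old term then has modulus at most $|c_\nu|e^{-\kappa^2r/2}$. Therefore
\begin{equation}\label{compare}
\big|\E[e^{i\Re Y_t}]-\E[e^{i\Re Y^r_t}]\big|\le\E\Big[2\wedge e^{-\kappa^2r/2+\sum_u|h_u|}\Big].
\end{equation}
By Proposition~\ref{tight}(a), $\sum_u|h_u|$ is tight. So the right-hand side tends to $0$ as $r\to\infty$, uniformly in $t\ge r+1$.

\emph{Step 2: the limit for fixed $r$.} With $U$ uniform on the circle and independent of the BBM, let
\[
g(x):=\E\exp\Big(i\Re\Big[U\sum_{u\in N_r}h\big(x+x_u(r)\big)e^{i\kappa z_u(r)}\Big]\Big).
\]
This function is continuous, and it is real because $-U$ has the law of $U$. Also
$1-g(x)\le\E\sum_{u\in N_r}|h(x+x_u(r))|\le C_r\sum_je^{x\Re\lambda_j}$.
The variables $U_v$ absorb the factors $e^{i\theta+i\kappa z_v(t-r)}$. The branching property and Lemma~\ref{sub}(ii) thus give
\[
\E[e^{i\Re Y_t^r}]=\E\prod_{\xi\in\EE_{t-r}}g\big(\xi+b+m(t-r)-m(t)\big)\ \underset{t\to\infty}{\longrightarrow}\ \E\prod_{\xi\in\EE}g(\xi+b-\sqrt2r).
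\]
Let $G(y):=\E\prod_lg(y+\Delta^{(1)}_l-\sqrt2r)\in[-1,1]$. Apply the exponential formula for Poisson processes to the points $\eta_k>-A$, and let $A\to\infty$. This shows that the limit above equals
\[
\E\exp\Big(-C_*Z\int_\R\big(1-G(y+b)\big)e^{-\sqrt2y}dy\Big)=L(c_re^{\sqrt2b}),
\]
where $c_r:=C_*\int(1-G(y))e^{-\sqrt2y}dy\in[0,\infty]$ does not depend on $b$ or $\theta$. By \eqref{compare}, any limit point $c(\ell)\in[0,\infty]$ of $c_r$ as $r\to\infty$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\lambda,\kappa$ from \eqref{param}; then $\kappa\neq0$ and $\lambda\in D$. Choose $\ell_n$ as in Lemma~\ref{eval}, thinned so that $c(\ell_n)\to c\in[0,\infty]$. Any subsequential limit $F$ of $F_t$ satisfies $\E[e^{i\Re\ell_n(T_{b,\theta}F)}]=L(c(\ell_n)e^{\sqrt2b})$ by Lemma~\ref{phases}. Letting $n\to\infty$ yields
\[
\E\exp\big(i\Re[e^{b\lambda+i\theta}F(\lambda)]\big)=L(ce^{\sqrt2b}).
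\]
For $w\ne0$, choose $b,\theta$ with $\bar w=e^{b\lambda+i\theta}$, so that $|w|=e^{b\sigma}$. Then
\[
\E\big[e^{i\Re(\bar wF(\lambda))}\big]=\E\exp\big(-cZ|w|^{\sqrt2/\sigma}\big).
\]
Continuity at $w=0$ forces $c<\infty$, and Lemma~\ref{sub}(iii) forces $c>0$. Since $c$ does not depend on $F$, the variable $F_t(\lambda)$ converges in law to the mixture \eqref{stable}. This law is rotation invariant, so it is also the limit of $e^{-\sigma m(t)}\widetilde\XX_{\beta,\rho}(t)=e^{i\rho\tau m(t)}F_t(\lambda)$.
\end{proof}

\begin{remark}
The convergence holds jointly with the derivative martingale limit of the same BBM. Write $\XX(t)$ for the rescaled partition function and $\alpha=\sqrt2/\sigma$. Recall the standard decomposition $Z=\sum_{v\in N_s}e^{\sqrt2(x_v(s)-\sqrt2s)}Z^v$, where the $Z^v$ are independent copies of $Z$ built from the subtrees. Theorem~\ref{thm2}, applied to each subtree, gives
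\[
\E\big[e^{i\Re(\bar w\XX(t))}\,\big|\,\FF_s\big]\to\prod_{v\in N_s}L\big(c|w|^\alpha e^{\sqrt2(x_v(s)-\sqrt2s)}\big)=\E\big[e^{-cZ|w|^\alpha}\,\big|\,\FF_s\big].
\]
Hence $\E[Ve^{i\Re(\bar w\XX(t))}]\to\E[Ve^{-cZ|w|^\alpha}]$ for bounded $\FF_s$-measurable $V$. By $L^1$-approximation, the same holds for $V=e^{i\theta Z}$.
\end{remark}

\section{Proof of Proposition~\ref{tight}}\label{sec3}

In this section $\sigma:=\Re\lambda>0$ and $t\ge1$. Let $d_t:=m(t+1)-m(t)$, so that $0<d_t<\sqrt2$ and $d_t\to\sqrt2$. Separating $F_{t+1}$ into its conditional mean given $\FF_t$ and the rest, we get
\begin{equation}\label{rec}
F_{t+1}(\lambda)=a_t(\lambda)F_t(\lambda)+R_t(\lambda),\qquad
a_t(\lambda):=\exp\Big(1+\frac{\lambda^2-\kappa^2}{2}-\lambda d_t\Big).
\end{equation}
Given $\FF_t$, the remainder $R_t(\lambda)$ is a sum of independent centred terms, one for each particle in $N_t$. Its conditional variance is $e^{-2\sigma d_t}\operatorname{Var}(W_1(\lambda))S_t(2\sigma)$. By Cauchy--Schwarz, $\E|W_1(\lambda)|^2\le e^{2\sigma^2}\E[n(1)^2]$. Jensen's inequality therefore gives, for $0<p\le1$,
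\begin{equation}\label{noise}
\E|R_t(\lambda)|^p\le C\,\E\big[S_t(2\sigma)^{p/2}\big],
\end{equation}
where $C$ is independent of $t$ and locally bounded in $\lambda$.

\medskip
\noindent\textbf{Short outline of the proof.} Both parts follow from \eqref{rec}. For real $\lambda>\sqrt2$ and $\kappa=0$ the recursion expands, so a large moment would go on to grow exponentially, which is impossible. On $D\setminus\Pi$ it contracts, and part (a) bounds the remainder.

\medskip
We use two elementary facts: $\gamma\mapsto S_t(\gamma)^{1/\gamma}$ is nonincreasing, and $\E[S_t(\sqrt2)]=t^{3/2}$. We also need a weak form of the well-known tail bound for the maximum, which follows from tightness alone.

\begin{lemma}\label{max}
$\sup_{t\ge1}\E[e^{M_t/2}]<\infty$.
\end{lemma}

\begin{proof}
The number of particles in $[0,\infty)$ at time $s$ has mean $e^s/2$ and second moment at most $(K+1)e^{2s}$. By the Paley--Zygmund inequality, it is at least $e^s/4$ with probability at least $c_0:=1/(16(K+1))$. Choose $y$ with $\P\{M_t>y\}\le c_0/2$ for all $t\ge1$. This is possible by (E1) for large $t$, and by Markov's inequality for $S_t(\sqrt2)$ for bounded $t$.

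Let $q:=\P\{M_t>y+\sqrt2s\}$. Since $m(t+s)\le m(t)+\sqrt2s$, each of these particles independently has probability at least $q$ of having a descendant above $m(t+s)+y$ at time $t+s$. So
\[
c_0/2\ge\P\{M_{t+s}>y\}\ge c_0\big(1-e^{-qe^s/4}\big).
\]
Hence $\P\{M_t>y+\sqrt2s\}\le3e^{-s}$ for all $s\ge0$, and the claim follows because $1/2<1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tight}\textup{(a)}]
Put $p:=1/(2\gamma)$ and $s_t:=\E[S_t(\gamma)^p]$. The two elementary facts give the crude bound
\begin{equation}\label{crude}
s_t\le\E\big[S_t(\sqrt2)^{1/(2\sqrt2)}\big]\le t^{3/(4\sqrt2)}\le t.
\end{equation}
Apply \eqref{rec} with $\kappa=0$ and $\lambda=\gamma$. Then $F_t(\gamma)=S_t(\gamma)$ and $a_t(\gamma)\ge a:=e^{(\gamma-\sqrt2)^2/2}>1$, so $aS_t(\gamma)\le S_{t+1}(\gamma)+|R_t(\gamma)|$. Since $S_t(2\gamma)\le e^{\gamma M_t}S_t(\gamma)$, the bound \eqref{noise}, Cauchy--Schwarz and Lemma~\ref{max} give $\E|R_t(\gamma)|^p\le C\sqrt{s_t}$. By subadditivity of $x\mapsto x^p$,
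\[
s_{t+1}\ge a^ps_t-C\sqrt{s_t}.
\]
Fix $b\in(1,a^p)$. If $s_t>(C/(a^p-b))^2$ for some $t$, then $s_{t+1}\ge bs_t$. By induction $s_{t+n}\ge b^ns_t$ for all $n$, which contradicts \eqref{crude}. So $s_t\le(C/(a^p-b))^2$ for all $t\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tight}\textup{(b)}]
By part (a) and monotonicity, for each $\gamma_0>\sqrt2$,
\begin{equation}\label{unif}
\sup\big\{\E[S_t(\gamma)^q]:\ t\ge1,\ \gamma\ge\gamma_0,\ 0<q\le1/(2\gamma)\big\}<\infty.
\end{equation}
Fix $\lambda_0\in D$. Let $B\subset D$ be a small closed disc centred at $\lambda_0$, and let $p:=\min_{\lambda\in B}1/(2\Re\lambda)<1$. We claim that
\begin{equation}\label{claim}
\sup_{t\ge1}\,\sup_{\lambda\in B}\E|F_t(\lambda)|^p<\infty.
\end{equation}
If $\lambda_0\in\Pi$, take $B\subset\Pi$ and use $|F_t(\lambda)|\le S_t(\sigma)$ together with \eqref{unif}.

Now let $\lambda_0\in D\setminus\Pi$. Locally uniformly in $\lambda$,
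\[
|a_t(\lambda)|\to\exp\Big(\tfrac12\big[(\sqrt2-\sigma)^2-(\Im\lambda)^2-\kappa^2\big]\Big).
\]
By the second inequality in the definition of $D$, this limit is less than $1$ at $\lambda_0$. So we can choose $B$ and $t_0\ge1$ such that $|a_t(\lambda)|\le a<1$ for $\lambda\in B$ and $t\ge t_0$. By the first inequality in the definition of $D$, we have $\min_B2\sigma>\sqrt2$. Thus \eqref{rec}, \eqref{noise} and \eqref{unif} give
\[
\E|F_{t+1}(\lambda)|^p\le a^p\,\E|F_t(\lambda)|^p+C,\qquad\lambda\in B,\ t\ge t_0.
\]
For $t\le t_0+1$, these moments are bounded because $\E|F_t(\lambda)|\le e^{t+\sigma^2t/2-\sigma m(t)}$. Iterating proves \eqref{claim}.

The function $|F_t|^p$ is subharmonic. On the concentric disc $B'$ of half the radius, it is therefore bounded by a constant times its integral over $B$. By \eqref{claim}, $\sup_t\E[\sup_{B'}|F_t|^p]<\infty$. The interiors of countably many such discs $B'$ cover $D$, so Markov's inequality and Montel's theorem give tightness in $H(D)$.
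\end{proof}

\appendix
\section{Summation of the limiting series}\label{app}

\begin{proposition}
\textup{(a)} Let $\beta\in B_2^+$ with $\sigma\le\sqrt2$. Then $\sum_{\xi\in\EE,\,\xi\ge-A}e^{\beta\xi}$ does not converge in probability as $A\to\infty$, and the estimate of \textup{\cite[Proposition~2.1]{HK15}} does not hold for $\rho=1$.

\textup{(b)} Almost surely, for all $\beta\in B_2^+$,
\[
\zeta(\beta)=\lim_{\varepsilon\downarrow0}\sum_{\xi\in\EE}e^{\beta\xi-\varepsilon\xi^2}.
\]
\end{proposition}

\begin{proof}
(a) Here $\tau\neq0$. On $I_A:=[-A-1/|\tau|,-A)$, the phase $\tau\xi$ varies by at most $1$, so
\[
\Big|\sum_{\xi\in\EE\cap I_A}e^{\beta\xi}\Big|\ge\tfrac12e^{-\sigma(A+1/|\tau|)}\,\#\{k:\eta_k\in I_A\}.
\]
Given $Z$, the count is Poisson with mean a constant times $Ze^{\sqrt2A}$. With probability tending to one, the left-hand side thus exceeds $c'Ze^{(\sqrt2-\sigma)A}\ge c'Z$, for a constant $c'>0$. So the truncated sums are not Cauchy in probability.

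The cited estimate says that $\sum_{\xi\in\EE_t,\,\xi<-A}e^{\beta\xi}$ is small in probability for all large $A$, once $t$ is large. The difference of two such sums is the sum over $\EE_t\cap I_A$. By (E2), this converges in law to the sum just bounded from below, a contradiction.

(b) The argument is the classical one for summing a series to its analytic continuation. For $\sigma>\sqrt2$, use dominated convergence. Otherwise we may assume $\tau>0$, by conjugation. Choose $k\in(0,1)$ and $b$ with $\sqrt2-\sigma<b<k\tau$, and let $\varphi_\varepsilon(w):=e^{w^2/(4\varepsilon)}/(i\sqrt{4\pi\varepsilon})$. Since $\int_{b+i\R}e^{w\xi}\varphi_\varepsilon(w)\,dw=e^{-\varepsilon\xi^2}$, Fubini's theorem gives
\[
\sum_{\xi\in\EE}e^{\beta\xi-\varepsilon\xi^2}=\int_{b+i\R}\zeta(\beta+w)\varphi_\varepsilon(w)\,dw.
\]
The triangle with vertices $\beta$ and $\beta+b\pm ib/k$ lies in the convex set $\{\Re\lambda>1/\sqrt2,\ \Re\lambda+\Im\lambda>\sqrt2\}\subset B_2^+$. So we may move the contour to $\Gamma:=\{\min(k|y|,b)+iy:\ y\in\R\}$, which passes through $0$. On $\Gamma$, the function $\zeta(\beta+w)$ is bounded and continuous, and
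\[
|\varphi_\varepsilon(w)|\le(4\pi\varepsilon)^{-1/2}e^{-(1-k^2)y^2/(4\varepsilon)},\qquad\int_\Gamma\varphi_\varepsilon(w)\,dw=1.
\]
Thus $\varphi_\varepsilon$ is an approximate identity on $\Gamma$, and the integral tends to $\zeta(\beta)$.
\end{proof}

\end{document}
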